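\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newcommand{\bo}{\boldsymbol}
\newcommand{\bfL}{{\bo L}} \newcommand{\bfA}{{\bo A}} \newcommand{\bfB}{{\bo B}}
\newcommand{\bfN}{{\bo N}} \newcommand{\bfZ}{{\bo Z}} \newcommand{\bfG}{{\bo G}}
\newcommand{\bfr}{{\bo r}} \newcommand{\bff}{{\bo f}}
\newcommand{\bfPhi}{{\bo\Phi}} \newcommand{\bfGamma}{{\bo\Gamma}}
\newcommand{\bfR}{{\bo{\mathcal R}}} \newcommand{\id}{{\bo 1}}
\newcommand{\on}[2]{\overset{\scriptscriptstyle(#1)}{#2}}
\newcommand{\g}{\mathfrak g} \newcommand{\kk}{\mathfrak k} \newcommand{\mm}{\mathfrak m}
\newcommand{\lb}{[\![} \newcommand{\rb}{]\!]}
\newcommand{\del}{\partial}
\DeclareMathOperator{\Tr}{Tr} \DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{An $r$-tensor for every commuting family of Killing tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}
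\maketitle

\begin{abstract}
We show that Rosquist's geometric form of the classical $r$-matrix is available
for every geodesic flow with commuting polynomial invariants, provided the
matrix indices may refer to a tensor bundle. Each Killing tensor of rank $k$ is
the trace of the $k$th power of an explicit Lax matrix which is linear in the
momenta. The direct sum of any number of these matrices has an $r$-tensor if and
only if the Killing tensors are in involution. The $r$-tensor is given by a
closed formula. It is global, smooth and independent of the momenta. The same
formula supplies a purely numerical $r$-matrix for every commuting family of
polynomials on $\mathbb R^{2d}$ or on the dual of a Lie algebra. The dynamical
Yang-Baxter equation is far more restrictive. Over the real numbers it can be
satisfied precisely when the system is locally a quotient of free motion in a
flat space. Its modified form forces the scalar curvature to be meromorphic in
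time along geodesics, which excludes every non-spherical ellipsoid.
\end{abstract}

\section{Introduction}

A classical $r$-matrix guarantees that the spectral invariants of a Lax matrix
are in involution \cite{sts}. Babelon and Viallet \cite{bv} proved a converse.
Their $r$-matrix is built from the eigenvectors of the Lax matrix, so in general
it depends on the momenta and is singular where eigenvalues collide (see also
\cite{braden}). Rosquist \cite{rosquist:r} singled out a more rigid structure.
For a geodesic flow with a Lax matrix linear in the momenta, he showed that a
momentum independent $r$-matrix is the sum of a connection term and a tensor on
the configuration space, the \emph{$r$-tensor}. He also put the Yang-Baxter
constraint in covariant form. That work contains no existence theorem, and it
closes by asking for examples.

Existence is already a problem for the Lax tensors introduced in
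\cite{rosquist:lax}. They have been found for the Toda lattice \cite{rg}, and
from Killing-Yano tensors and Dirac matrices \cite{cfkk}. Baleanu and Karasu
\cite{bk} gave conditions under which the curl of a second rank Killing tensor
is a Lax tensor. The recipe of \cite{gkr} starts from a known Lax pair and gives
up linearity in the momenta. An arbitrary invariant can of course be inserted
into a Lax matrix as a diagonal entry or as a factor \cite{cfkk}, but then
linearity is lost as well. Nor can one hope simply to remove the poles from the
Babelon-Viallet formula. On $T^*\mathbb R^4$ the matrix
$\left(\begin{smallmatrix}p_1&p_3+q^1p_4\\0&p_2\end{smallmatrix}\right)$ has
commuting eigenvalues. It has no nonsingular $r$-matrix, because the bracket of
the two entries in its first row is nonzero at some points where the whole
matrix vanishes.

In this paper we solve the existence problem by constructing the Lax tensor and
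the $r$-tensor together (Theorems \ref{th:lax} and \ref{th:r}). No assumption is
made on the dimension, signature or topology of the space, or on the ranks and
algebraic types of the Killing tensors. Systems with potentials and Lie-Poisson
systems are covered too (Theorem \ref{th:num}). We then determine which
geometries admit a solution of the dynamical Yang-Baxter equation (Theorem
\ref{th:flat}) and give an obstruction for the modified equation (Theorem
\ref{th:mero}).

Two ideas are borrowed. Encoding a polynomial by the cycles of a matrix of
linear forms is familiar from determinantal representations and matrix
factorizations \cite{valiant,bh}. What we add is a covariant choice of this
matrix which admits an $r$-tensor. Reading an $r$-matrix as a torsion-free
connection, with the Yang-Baxter expression as its curvature, is due to
Bordemann \cite{bordemann}, who worked with left invariant connections on Lie
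groups. Lie algebroids were associated with dynamical $r$-matrices by Li and Xu
\cite{lx}.

\section{The covariant Lax pair of a Killing tensor}\label{sec:lax}

Let $M$ be a $d$-dimensional manifold with a torsion-free connection $\nabla$,
and put $V=TM$, $W=V^*$. We use a local frame $e_\mu$ with dual frame
$\theta^\mu$ and write $p=p_\mu\theta^\mu$. A symmetric contravariant tensor $K$
of rank $k\ge1$ is regarded as a linear form on the symmetric power $S^kW$. The
phase space function $K(p^k)=K^{\mu_1\dots\mu_k}p_{\mu_1}\cdots p_{\mu_k}$ is
also denoted by $K$, and $K_p:=K(p\,\cdot\,)$ is a linear form on $S^{k-1}W$.

A \emph{Lax tensor} on a tensor bundle $E$ is a field of linear maps
$p\mapsto\bfL(p)=\bfL^\mu p_\mu\in\End E$. In \cite{rosquist:r} the bundle is
$E=TM$. We take instead
\begin{equation}
 E=\bigoplus_{j=1-k}^{k-1}E_j\ ,\qquad E_j=S^jW\ ,\quad E_{-j}=(S^jW)^*
 \quad(j\ge0)\ ,
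\end{equation}
with a single copy of $E_0=\mathbb R$. Its rank is $n=2\binom{d+k-1}{d}-1$. The
pairing of $E_j$ with $E_{-j}$ defines a nondegenerate symmetric form
$\langle\,,\rangle$ on $E$. The components of $e\in E$ are written $e_j$.

For $p\in W$ and $w\in(S^{k-1}W)^*$ define two self-adjoint endomorphisms by
\begin{align}
 \langle e,\bfN(p)e'\rangle&=\sum_{j=0}^{k-2}
   \bigl(e_{-j-1}(p\,e'_j)+e'_{-j-1}(p\,e_j)\bigr)\ ,\\
 \langle e,\bfPhi(w)e'\rangle&=\sum_{\substack{i+j=k-1\\ i,j\ge0}}w(e_ie'_j)\ .
\end{align}
Thus $\bfN(p)$ raises the degree by one. It multiplies by $p$ in the degrees
$0,\dots,k-2$, contracts with $p$ in negative degrees, and annihilates
$E_{k-1}$. The map $\bfPhi(w)$ sends $E_j$ to $E_{j-k+1}$ for $j\ge0$ and
annihilates the negative degrees. The Lax tensor of $K$ is
\begin{equation}\label{eq:L}
 \bfL(p):=\bfN(p)+\frac1k\,\bfPhi(K_p)\ .
\end{equation}

To find its spectrum, order the summands other than $E_0$ as
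$E_1,\dots,E_{k-1}$, $E_{1-k},\dots,E_{-1}$. The corresponding submatrix of
$\bfL$ is strictly triangular. Taking the Schur complement therefore gives
$\det(\lambda-\bfL)=\lambda^{n-1}(\lambda-\sum_m\lambda^{1-m}c_m)$, where $c_m$
is the sum of the products of blocks along paths of length $m$ which start at
$E_0$ and end on their first return to it. Such a path consists of $j$ steps of
$\bfN$, one step of $\bfPhi$ and $k-1-j$ steps of $\bfN$, with $0\le j\le k-1$.
Each of these $k$ paths contributes $K(p^k)/k$. Hence
\begin{equation}\label{eq:char}
 \det(\lambda-\bfL)=\lambda^{n-k}(\lambda^k-K)\ ,\qquad \Tr\bfL^k=kK\ .
\end{equation}

The reason for including both positive and negative degrees is the following
commutation relation. Let $h(p;\sigma)$ be bilinear in $p\in W$ and
$\sigma\in S^{k-1}W$, and put $h_p=h(p;\cdot\,)$. We call $h$ \emph{mixed} if
its total symmetrization vanishes, that is, if $h(y;y^{k-1})=0$ for all $y$. For
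mixed $h$ and $\tau\in S^{k-i}W$ set
\begin{equation}
 \Psi(y_1\cdots y_i,\tau)=\sum_{s=1}^i
   h(y_s;\,y_1\cdots y_{s-1}y_{s+1}\cdots y_i\,\tau)\ ,
\end{equation}
and define $\bfZ(h)\in\End E$ by
\begin{equation}
 \langle e,\bfZ(h)e'\rangle=\sum_{\substack{i+j=k\\ i,j\ge1}}\Psi(e_i,e'_j)\ .
\end{equation}
We have $\Psi(1,\tau)=0$ because the sum is empty, and $\Psi(\sigma,1)=0$
because $h$ is mixed. Moreover
$\Psi(p\sigma,\tau)-\Psi(\sigma,p\tau)=h(p;\sigma\tau)$. It follows that
\[
 \langle e,[\bfN(p),\bfZ(h)]e'\rangle
 =\sum_{\substack{i+j=k-1\\ i,j\ge0}}
   \bigl(\Psi(pe_i,e'_j)-\Psi(e_i,pe'_j)\bigr)
 =\langle e,\bfPhi(h_p)e'\rangle\ .
\]
The map $\bfZ(h)$ takes values in negative degrees and annihilates all degrees
$\le0$. So $\bfPhi(w)\bfZ(h)=\bfZ(h)\bfPhi(w)=0$, and we obtain
\begin{equation}\label{eq:key}
 [\bfL(p),\bfZ(h)]=\bfPhi(h_p)\qquad\text{for every mixed }h\ .
\end{equation}

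The maps $\bfN$, $\bfPhi$ and $\bfZ$ are $GL(W)$-equivariant and hence
covariantly constant. In particular
\begin{equation}\label{eq:dL}
 (\nabla_\mu\bfL)(p)=\frac1k\,\bfPhi\bigl((\nabla_\mu K)_p\bigr)\ .
\end{equation}

Now let $\nabla$ be the Levi-Civita connection of a metric $g$, and let
$H=\frac12g^{\mu\nu}p_\mu p_\nu$. Write $\bfGamma_\mu$ for the connection
matrices in $E$ and $p^\sharp$ for the vector dual to $p$. With
$\bfA=\bfB(p)+p^{\sharp\mu}\bfGamma_\mu$, the Lax equation
$\dot\bfL=[\bfL,\bfA]$ has the covariant form \cite{rosquist:lax}
\begin{equation}\label{eq:covlax}
 (\nabla_{p^\sharp}\bfL)(p)=[\bfL(p),\bfB(p)]\ .
\end{equation}
Suppose that $K$ is a Killing tensor, so that
$(\nabla_{y^\sharp}K)(y^k)=0$, and put
\begin{equation}\label{eq:B}
 \bfB(z):=\bfZ(h^z)\ ,\qquad
 h^z(p;\sigma):=\frac{(\nabla_{z^\sharp}K)(p\sigma)
                   +k\,(\nabla_{p^\sharp}K)(z\sigma)}{k(k+1)}\ .
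\end{equation}
Differentiating the Killing equation with respect to $y$ in the direction $z$
shows that $h^z$ is mixed. Also $h^p_p=\frac1k(\nabla_{p^\sharp}K)_p$. Hence
\eqref{eq:covlax} follows from \eqref{eq:key} and \eqref{eq:dL}. Along any phase
space curve with $\dot q=p^\sharp$ we then have
$\dot\bfL-[\bfL,\bfA]=\bfL(\nabla_tp)$. For $k\ge2$ the map $\bfN$ is injective,
and so is $\bfL$. We have proved the following.

\begin{theorem}\label{th:lax}
For every Killing tensor $K$ of rank $k$, formulas \eqref{eq:L} and \eqref{eq:B}
define a global Lax pair, linear in the momenta, with $\Tr\bfL^k=kK$. If $k\ge2$
and $\dot q=p^\sharp$, its Lax equation is equivalent to the geodesic equation.
\end{theorem}

Some enlargement of the bundle is unavoidable. At a point, an $n\times n$ Lax
tensor has $dn^2$ components, whereas a constant Killing tensor on flat space
has $\binom{d+k-1}{k}$ arbitrary ones. So $\Tr\bfL^k=kK$ can be solved for all
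$K$ only if $dn^2\ge\binom{d+k-1}{k}$. This rules out $E=TM$ for $k\ge4$ and
large $d$.

\section{The $r$-tensor}\label{sec:r}

No metric is needed in this section. Let $\del_\mu$ denote the derivative along
$e_\mu$ and let $[e_\mu,e_\nu]=c^\lambda_{\mu\nu}e_\lambda$. The Poisson
brackets are
\begin{equation}\label{eq:pb}
 \{\varphi(q),p_\mu\}=\del_\mu\varphi\ ,\qquad
 \{p_\mu,p_\nu\}=-c^\lambda_{\mu\nu}p_\lambda\ .
\end{equation}
We put space indicators on top of the symbols and write
$\bo X\wedge\bo Y=\bo X\otimes\bo Y-\bo Y\otimes\bo X$. The $r$-matrix equation is
\begin{equation}\label{eq:req}
 \{\on1\bfL,\on2\bfL\}=[\on{12}\bfr,\on1\bfL]-[\on{21}\bfr,\on2\bfL]\ .
\end{equation}
From \eqref{eq:pb} and the absence of torsion one finds
\[
 \{\on1\bfL,\on2\bfL\}
 =-\bfL^\mu\wedge(\del_\mu\bfL^\nu)p_\nu
   -c^\lambda_{\mu\nu}p_\lambda\,\bfL^\mu\otimes\bfL^\nu
 =-\bfL^\mu\wedge(\nabla_\mu\bfL)(p)+\bfL^\mu\wedge[\bfGamma_\mu,\bfL]\ .
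\]
Hence \eqref{eq:req} is equivalent to Rosquist's covariant equation
\cite{rosquist:r}
\begin{equation}\label{eq:covr}
 \bfL^\mu\wedge(\nabla_\mu\bfL)(p)
   =[\on1\bfL,\on{12}\bfR]-[\on2\bfL,\on{21}\bfR]\ ,\qquad
 \bfr=\bfR-\bfGamma_\mu\otimes\bfL^\mu\ .
\end{equation}
An \emph{$r$-tensor} is a smooth section $\bfR$ of $\End E\otimes\End E$ over
$M$ which solves this equation.

Let $K_1,\dots,K_m$ be arbitrary symmetric contravariant tensors of ranks
$k_a\ge1$. We apply Section~\ref{sec:lax} to each of them and form
$\bfL=\bigoplus_a\bfL_a$ on $\bigoplus_aE^a$. We look for
$\bfR=\sum_{a,b}\bfR^{ab}$ with $\bfR^{ab}\in\End E^a\otimes\End E^b$. Fix $a$
and $b$, possibly equal, and write $k=k_a$, $l=k_b$.

The first ingredient is the action of $\mathfrak{gl}(W)$. Let $X^\mu_\nu$ be the
endomorphism $y\mapsto y_\nu\theta^\mu$ of $W$. It acts as a derivation on the
symmetric powers and by minus the transpose on their duals. Denote the resulting
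endomorphism of $E^a$ by $\bfG^\mu_\nu$. Equivariance of $\bfN$ and $\bfPhi$
gives
\begin{equation}\label{eq:G}
 [\bfG^\mu_\nu,\bfL_a(p)]=p_\nu\bfL_a^\mu
   +\frac1k\,\bfPhi_a\bigl((X^\mu_\nu K_a)_p\bigr)\ .
\end{equation}
Consider the space $\mathcal T=S^{k-1}V\otimes V\otimes S^{l-1}V$. For
$T\in\mathcal T$ let $T_p$ be the result of inserting $p$ in the middle slot.
Equations \eqref{eq:G} and \eqref{eq:dL} give
\begin{equation}\label{eq:first}
 [\bfL_a(p)\otimes\id,\,-\bfG^\mu_\nu\otimes\nabla_\mu\bfL_b^\nu]
 =\bfL_a^\mu\otimes(\nabla_\mu\bfL_b)(p)+(\bfPhi_a\otimes\bfPhi_b)(t^{ab}_p)\ ,
\end{equation}
where $t^{ab}\in\mathcal T$ is defined by
\begin{multline}\label{eq:t}
 t^{ab}(y^{k-1};p;z^{l-1})=-\frac1{kl}\Bigl(
   K_a(\theta^\mu y^{k-1})\,(\nabla_\mu K_b)(p\,z^{l-1})\\
   +(k-1)\,K_a(\theta^\mu p\,y^{k-2})\,(\nabla_\mu K_b)(y\,z^{l-1})\Bigr)\ .
\end{multline}
The first term on the right of \eqref{eq:first} is the one required by
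\eqref{eq:covr}. It remains to remove the second.

Let a star denote reversal of the three factors of $\mathcal T$, and put
\begin{equation}
 T^{ab}:=t^{ab}-(t^{ba})^*\ ,\qquad\text{so that}\quad (T^{ba})^*=-T^{ab}\ .
\end{equation}
For a torsion-free connection the Poisson bracket can be written
\begin{equation}\label{eq:schouten}
 \{K_a,K_b\}=\nabla_\mu K_a\,\frac{\del K_b}{\del p_\mu}
             -\frac{\del K_a}{\del p_\mu}\,\nabla_\mu K_b\ .
\end{equation}
Indeed, both sides are derivations in each argument, and by \eqref{eq:pb} they
agree in degrees zero and one. Setting $y=z=p$ in \eqref{eq:t} now shows that
the total symmetrization of $T^{ab}$ is
\begin{equation}\label{eq:sym}
 \operatorname{Sym}T^{ab}=\frac1{kl}\,\{K_a,K_b\}\ ,
\end{equation}
where the bracket is regarded as a symmetric tensor of rank $k+l-1$.

Everything except this symmetric part can be absorbed by \eqref{eq:key}. Let $P$
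be the operator on $\mathcal T$ which symmetrizes the first $k$ slots, and let
$Q$ symmetrize the last $l$ slots. For any auxiliary Euclidean structure on $V$
both are orthogonal projections. Therefore $\Delta:=(1-P)+(1-Q)$ is positive
semidefinite, and its kernel consists of the tensors fixed by both $P$ and $Q$.
The two sets of slots overlap, so their permutations generate the full symmetric
group, and $\ker\Delta=S^{k+l-1}V$. Let $\Delta^+$ be the inverse of $\Delta$ on
its image, extended by zero on the kernel. It is a polynomial in $\Delta$ with
constant coefficients, so it does not depend on the auxiliary structure, and
$\Delta\Delta^+=1-\operatorname{Sym}$. Put
\begin{equation}
 h^{ab}:=(1-P)\Delta^+T^{ab}\ .
\end{equation}
This tensor is mixed in its first $k$ slots. Reversal interchanges $P$ and $Q$,
so $(h^{ba})^*=-(1-Q)\Delta^+T^{ab}$. Thus
\begin{equation}\label{eq:split}
 h^{ab}-(h^{ba})^*=T^{ab}-\operatorname{Sym}T^{ab}\ .
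\end{equation}
We can now write down the $r$-tensor:
\begin{equation}\label{eq:R}
 \bfR^{ab}:=-\bfG^\mu_\nu\otimes\nabla_\mu\bfL_b^\nu
            -(\bfZ_a\otimes\bfPhi_b)(h^{ab})\ .
\end{equation}
Here $\bfZ_a$ acts on the first $k$ slots of $h^{ab}$ and $\bfPhi_b$ on the
remaining $l-1$. By \eqref{eq:first} and \eqref{eq:key},
\[
 [\bfL_a(p)\otimes\id,\bfR^{ab}]=\bfL_a^\mu\otimes(\nabla_\mu\bfL_b)(p)
   +(\bfPhi_a\otimes\bfPhi_b)\bigl((t^{ab}-h^{ab})_p\bigr)\ .
\]
Subtract the same identity with $a$ and $b$ interchanged and the two spaces
transposed. Using \eqref{eq:split} and \eqref{eq:sym}, and summing over $a$ and
$b$, we arrive at
\begin{equation}\label{eq:master}
 [\on1\bfL,\on{12}\bfR]-[\on2\bfL,\on{21}\bfR]
 -\bfL^\mu\wedge(\nabla_\mu\bfL)(p)
 =\sum_{a,b}\frac{(\bfPhi_a\otimes\bfPhi_b)\bigl(\{K_a,K_b\}_p\bigr)}{k_ak_b}\ .
\end{equation}
So $\bfR$ is an $r$-tensor whenever the $K_a$ commute. Conversely, suppose that
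\eqref{eq:req} has any solution. Multiply it by
$\bfL_a^{k-1}\otimes\bfL_b^{l-1}$, which commutes with $\on1\bfL$ and
$\on2\bfL$, and take the trace. By \eqref{eq:char} the result is
$\{K_a,K_b\}=0$. This establishes our main result.

\begin{theorem}\label{th:r}
Let $K_1,\dots,K_m$ be smooth symmetric contravariant tensors of arbitrary
positive ranks on a manifold with a torsion-free connection. The Lax tensor
$\bfL=\bigoplus_a\bfL_a$ given by \eqref{eq:L} satisfies
$\Tr\bfL_a^{k_a}=k_aK_a$. It has an $r$-tensor if and only if $\{K_a,K_b\}=0$
for all $a,b$. In that case \eqref{eq:R} is an $r$-tensor. It is defined on all
of $M$ and is a polynomial of degree at most two in the $K_a$ and their first
covariant derivatives.
\end{theorem}

For a geodesic flow one takes $K_1=g^{-1}$. The theorem then applies to the Kerr
metric, to the Toda geometries of \cite{rg}, and to every other metric with
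commuting Killing tensors. Since $\bfR^{ab}$ involves only $K_a$ and $K_b$, the
label $a$ may also be a continuous spectral parameter. For the metric alone we
get $\bfR=0$, whatever the curvature, with matrices of size $2d+1$.

\section{Potentials and numerical $r$-matrices}\label{sec:alg}

The derivation of \eqref{eq:char} and \eqref{eq:master} used only linear
algebra, the brackets \eqref{eq:pb}, and a connection with
$\nabla_\mu e_\nu-\nabla_\nu e_\mu=c^\lambda_{\mu\nu}e_\lambda$. It did not use
the independence of the vector fields $\del_\mu$. Therefore it holds unchanged
when $V$ is any Lie algebroid over $M$. In that case $\del_\mu$ is the anchor of
$e_\mu$, and \eqref{eq:pb} is the linear Poisson structure on $V^*$. A
torsion-free connection always exists, since one can subtract half the torsion
from an arbitrary connection. When $M$ is a point, $V$ is a Lie algebra, we may
take $\nabla_uv=\frac12[u,v]$, and $\bfr$ is a matrix of numbers.

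Inhomogeneous polynomials are treated by adjoining to $V$ a central element
$e_0$ with zero anchor. Its momentum $p_0$ is a Casimir function. Multiply the
terms of each $K_a$ by powers of $p_0$ so that it becomes homogeneous of some
degree $k_a\ge2$. The brackets of the new polynomials are homogeneous, and they
vanish at $p_0=1$ if the original ones commute. They then vanish identically. We
apply Theorem~\ref{th:r} and set $p_0=1$. Finally, $\mathbb R^{2d}$ with its
canonical bracket is a symplectic leaf in the dual of the Heisenberg algebra,
and commuting polynomials on it extend to commuting polynomials independent of
the central variable. This proves the next statement.

\begin{theorem}\label{th:num}
Let $K_1,\dots,K_m$ be functions in involution.
\begin{itemize}
\item[(a)] If they are defined on $T^*M$ and polynomial in the momenta, there is
a Lax matrix $\bigoplus_a\bfL_a$, affine in the momenta, with
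$\Tr\bfL_a^{k_a}=k_aK_a$ and a smooth momentum independent $r$-matrix.
\item[(b)] If they are polynomials on $\mathbb R^{2d}$ or on the dual of a
finite-dimensional Lie algebra, there is such a Lax matrix which is an injective
affine function of all the phase space variables and has a purely numerical
$r$-matrix.
\end{itemize}
No spectral parameter is needed in either case.
\end{theorem}

\section{The dynamical classical Yang-Baxter equation}\label{sec:ybe}

The Jacobi identity constrains an $r$-matrix through the expression
\cite{bv,sklyanin,rosquist:r}
\begin{equation}\label{eq:f}
 \bff=[\on{12}\bfr,\on{13}\bfr]+[\on{12}\bfr,\on{23}\bfr]
      +[\on{32}\bfr,\on{13}\bfr]
      +\{\on2\bfL,\on{13}\bfr\}-\{\on3\bfL,\on{12}\bfr\}\ .
\end{equation}
It requires the cyclic sum of $[\bff,\on1\bfL]$ to vanish. This holds
automatically for the $r$-matrices constructed above, because they satisfy
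\eqref{eq:req}. We now ask whether some other choice of $\bfL$ and $\bfr$ could
always achieve the dynamical Yang-Baxter equation $\bff=0$, or its modified
form.

The question is local, and we allow any finite-dimensional Lie algebra $\g$ with
a nondegenerate invariant symmetric form $(\,,)$. Sums of matrix algebras with
the trace form are examples. By a \emph{linear representation} of a metric $g$
on a coordinate neighbourhood $U$ we mean smooth maps $\bfL^\mu:U\to\g$ and
$\bfr:U\to\g\otimes\g$ which satisfy \eqref{eq:req}, and for which the metric is
a quadratic invariant:
\begin{equation}\label{eq:J}
 g^{\mu\nu}=(\bfL^\mu,J\bfL^\nu)\ .
\end{equation}
Here $J$ is a constant symmetric operator which commutes with $\ad\g$. It need
not be invertible. The algebra $\g$ may be real or complex. In the complex case
tangent vectors are complexified.

For $X\in\g$ let $\rho(X)=(X,\bfL^\mu)\del_\mu$, and let $r(X)\in\g$ be the
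contraction of the second factor of $\bfr$ with $X$. By \eqref{eq:J}, $\rho$ is
surjective at each point. For $\g$-valued functions $X,Y$ put
\begin{equation}
 D_X=\rho(X)-r(X)\ ,\qquad \lb X,Y\rb=D_XY-D_YX\ .
\end{equation}
The operator $D_X$ acts on functions with values in any $\g$-module, and in
particular $D_XY=\rho(X)Y-[r(X),Y]$. Contracting \eqref{eq:req} with constant
$X\otimes Y$, and then using the Leibniz rule, gives
\begin{equation}\label{eq:anchor}
 [\rho(X),\rho(Y)]=\rho\lb X,Y\rb\ .
\end{equation}
Contracting \eqref{eq:f} with $X$ in the second space and $Y$ in the third gives
\begin{multline}\label{eq:fXY}
 f(X,Y)=[r(X),r(Y)]-r\bigl([r(X),Y]+[X,r(Y)]\bigr)\\
        -(\rho(X)r)(Y)+(\rho(Y)r)(X)\ .
\end{multline}
Expanding the commutator and using \eqref{eq:anchor}, we see that $f$ is the
curvature of $D$:
\begin{equation}\label{eq:curv}
 [D_X,D_Y]-D_{\lb X,Y\rb}=f(X,Y)\ .
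\end{equation}
This is the dynamical version of Bordemann's observation \cite{bordemann}. The
modified Yang-Baxter equation reads $f(X,Y)=c\,[X,Y]$ with constant $c$.

\begin{theorem}\label{th:flat}
Let $K_1=g^{-1},K_2,\dots,K_m$ be symmetric contravariant tensors. Near any
point the following are equivalent.
\begin{itemize}
\item[(i)] There is a real linear representation with $\bff=0$ in which
$K_a=I_a(\bfL)$ for invariant homogeneous polynomials $I_a$ on $\g$.
\item[(ii)] There is a principal $G$-bundle $\mathcal P\to U$, whose total space
carries a $G$-invariant flat torsion-free connection and $G$-invariant parallel
symmetric tensors $\tilde K_a$ which project to the $K_a$.
\end{itemize}
\end{theorem}

\begin{proof}
Assume (i). By \eqref{eq:curv} the cyclic sum of $\lb X,\lb Y,Z\rb\rb$ equals
that of $[f(X,Y),Z]$, which is zero. So $U\times\g$, with bracket $\lb\,,\rb$
and anchor $\rho$, is a transitive Lie algebroid. A transitive Lie algebroid
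over a contractible base is isomorphic to $T\mathcal P/G$ with
$\mathcal P=U\times G$ for some Lie group $G$ \cite[Ch.~8]{mackenzie}. Its
sections are the invariant vector fields on $\mathcal P$, so $D$ defines an
invariant connection on $T\mathcal P$. This connection is torsion-free by the
definition of $\lb\,,\rb$ and flat by \eqref{eq:curv}. Using the invariant form,
regard $I_a$ as an element of $S^{k_a}\g$. It is constant and $\ad$-invariant,
hence parallel for $D$. Its image under $\rho$ is $I_a(\bfL)=K_a$.

Assume (ii). Apply Section~\ref{sec:alg} to the Lie algebroid $V=T\mathcal P/G$,
its flat connection $\nabla$ and the tensors $\tilde K_a$. These tensors are
parallel, so they commute by \eqref{eq:schouten}. The resulting Lax tensor
$\tilde\bfL$ is parallel, and $\bfR=0$. The dual of the anchor is a Poisson map
$T^*U\to V^*$. Pulling $\tilde\bfL$ back along it gives a linear representation
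in $\g=\bigoplus_a\End E^a$ with $\Tr\bfL_a^{k_a}=k_aK_a$ and
$\bfr=-\bfGamma_\mu\otimes\tilde\bfL^\mu$. Put
$\tilde\rho(X)=(X,\tilde\bfL^\mu)e_\mu$. Then $D_X=\nabla_{\tilde\rho(X)}$ on
$\bigoplus_aE^a$. Since $\tilde\bfL$ is parallel and $\nabla$ is torsion-free,
$\tilde\rho\lb X,Y\rb=[\tilde\rho(X),\tilde\rho(Y)]$. By \eqref{eq:curv},
$f(X,Y)$ is the curvature of $\nabla$ evaluated on $\tilde\rho(X)$ and
$\tilde\rho(Y)$, and so it vanishes.
\end{proof}

In affine coordinates on $\mathcal P$ the $\tilde K_a$ are constant polynomials
in the momenta. Condition (ii) therefore says that the system is obtained from
free motion by reduction at zero momentum, as in the projection method
\cite{op}. It is known that reduction produces $r$-matrices \cite{abt}.
Theorem~\ref{th:flat} shows that it accounts locally for all real linear
representations with $\bff=0$.

The next result can be checked on a given metric. It also covers complex Lax
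matrices and the modified equation.

\begin{theorem}\label{th:mero}
Suppose that near each point $g$ has a real or complex linear representation in
which $\bff$ is a constant $\ad$-invariant tensor, as is the case for the
ordinary and the modified Yang-Baxter equations. Then along every geodesic the
scalar curvature is the restriction of a meromorphic function of $t\in\mathbb C$,
where $t$ is an affine parameter. This function is a quotient of exponential
polynomials, and it is rational if $\bff=0$.
\end{theorem}

\begin{proof}
We first express the Riemann tensor in terms of $\kk=\ker\rho$ and the
restriction of $r$ to $\kk$. The calculation is a variant of O'Neill's for
submersions \cite{oneill}. The image $\mm$ of $\bfL$ equals $\kk^\perp$. For a
vector $v$ put $\hat v=J\bfL(v^\flat)$, where $v^\flat$ is the covector dual to
$v$. Then $\rho(\hat v)=v$ and $\g=\kk\oplus J\mm$. The connection
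$\rho(D_{\hat u}\hat v)$ is torsion-free by \eqref{eq:anchor}. It preserves
$g(v,w)=(\bfL(v^\flat),J\bfL(w^\flat))$, because $D$ preserves $(\,,)$ and $J$.
So it is the Levi-Civita connection, and
\[
 D_{\hat u}\hat v=\widehat{\nabla_uv}+\eta(u,v)
\]
with a $\kk$-valued tensor $\eta$. If $\xi$ is a section of $\kk$, then
$\lb Y,\xi\rb\in\kk$ by \eqref{eq:anchor}. This means that
\begin{equation}\label{eq:mod}
 D_Y\xi\equiv D_\xi Y=[Y,r(\xi)]\pmod\kk\ .
\end{equation}
Let both sides of \eqref{eq:curv}, with $X=\hat u$ and $Y=\hat v$, act on
$\hat w$. Applying $\rho$ and using \eqref{eq:mod}, we obtain
\begin{multline}\label{eq:riem}
 R(u,v)w=\rho\Bigl([f(\hat u,\hat v),\hat w]-[\hat u,r(\eta(v,w))]
   +[\hat v,r(\eta(u,w))]\\
   +[\hat w,r(\eta(u,v)-\eta(v,u))]\Bigr)\ .
\end{multline}
To find $\eta$, put $\zeta=D_{\hat u}(\bfL(v^\flat))$. Differentiating
$(\xi,\bfL(v^\flat))=0$ and using \eqref{eq:mod} gives
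\begin{equation}\label{eq:zeta}
 (\xi,\zeta)=-\bigl([\hat u,r(\xi)],\bfL(v^\flat)\bigr)\qquad(\xi\in\kk)\ .
\end{equation}
This determines $\zeta$ modulo $\mm$. It therefore determines $\eta(u,v)$, which
is the $\kk$-component of $J\zeta$.

Identify the tangent space with $\mm$ by $v\mapsto\bfL(v^\flat)$, and note that
$g(\rho(Y),v)=(Y,\bfL(v^\flat))$. Let $\xi_i$ be a basis of $\kk$ and put
$\chi_i=r(\xi_i)$. A basis of $\mm$, the tensor $\eta$, and the components of
$g$ and $R$ in that basis are all obtained from the $\xi_i$ and $\chi_i$ by
solving linear equations and using \eqref{eq:riem}. Apart from $\xi_i$ and
$\chi_i$, only the bracket, the form $(\,,)$, $J$ and $f$ enter. So the scalar
curvature is a rational function of the components of $\xi_i$ and $\chi_i$, and
it is unchanged when they are all transformed by one inner automorphism of $\g$.

Now follow a geodesic near $t=0$ and put $X(t)=J\bfL(p(t))$, so that
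$\rho(X)=\dot q$. Contract \eqref{eq:req} with $X$ in the second space. Since
$[\bfL,X]=0$, this gives $\dot\bfL=\{\bfL,H\}=[r(X),\bfL]$. Define inner
automorphisms $\Theta(t)$ by $\dot\Theta=(\ad r(X))\Theta$ and $\Theta(0)=1$.
Then $X(t)=\Theta(t)X(0)$. Transport a basis of $\kk$ along the geodesic by the
linear equation
\begin{equation}\label{eq:xi}
 \dot\xi=[r(X),\xi]+[X,r(\xi)]\ .
\end{equation}
By \eqref{eq:anchor} its solutions satisfy
$\frac{d}{dt}(\xi,\bfL^\nu)=(\xi,\bfL^\mu)(X,\del_\mu\bfL^\nu)$. So they remain
in $\kk$ and continue to form a basis. For $\chi=r(\xi)$, equations
\eqref{eq:xi} and \eqref{eq:fXY} with $\rho(\xi)=0$ give
$\dot\chi=[r(X),\chi]-f(X,\xi)$. Since $f$ is invariant, the vectors
$\bar\xi=\Theta^{-1}\xi$ and $\bar\chi=\Theta^{-1}\chi$ obey
\begin{equation}
 \frac{d\bar\xi}{dt}=[X(0),\bar\chi]\ ,\qquad
 \frac{d\bar\chi}{dt}=-f(X(0),\bar\xi)\ .
\end{equation}
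This linear system has constant coefficients. Its solutions are exponential
polynomials, and they are polynomials if $f=0$. The assertion follows near
$t=0$. The initial point was arbitrary, so by the identity theorem the same
meromorphic function serves along the whole geodesic.
\end{proof}

As an example, take an ellipsoid with semi-axes $\alpha,\beta,\gamma$ and
$\alpha\ne\beta$. The ellipse $(\alpha\cos\phi,\beta\sin\phi,0)$ is a geodesic.
Put $u=\alpha^2\sin^2\phi+\beta^2\cos^2\phi$. The Gaussian curvature along the
ellipse is $\alpha^2\beta^2/(\gamma^2u^2)$, and the arc length satisfies
$dt^2=u\,d\phi^2$. Therefore
\begin{equation}\label{eq:ell}
 u\,\dot u^2=4(u-\beta^2)(\alpha^2-u)\ .
\end{equation}
Suppose that the curvature, and hence $v=u^2$, extends to a meromorphic function
on $\mathbb C$. From \eqref{eq:ell} we get
$\dot v^2=16(\alpha^2+\beta^2)v-16u(v+\alpha^2\beta^2)$, so $u$ extends
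meromorphically too. By \eqref{eq:ell} it has no zeros. It has no poles either,
since a pole of order $j$ would require $3j+2=2j$. Thus $u=s^2$ with $s$ entire
and nowhere zero, and
\[
 (s^2\dot s)^2=(s^2-\beta^2)(\alpha^2-s^2)\ .
\]
The pair $(s,s^2\dot s)$ maps $\mathbb C$ into a curve of genus one and omits
the points with $s=0$. Its lift to the universal cover is an entire function
which omits infinitely many values, so it is constant by Picard's theorem. This
is a contradiction, because $u$ is not constant.

The geodesic flow of an ellipsoid has a quadratic integral, so
Theorem~\ref{th:r} provides a global $r$-tensor for it, with $10\times10$ Lax
matrices. Yet unless the ellipsoid is a sphere, it has no linear representation
of any finite size which satisfies the ordinary or the modified dynamical
Yang-Baxter equation. Neither equation can therefore be added to the conclusion
of Theorem~\ref{th:r}. This does not conflict with the known Lax pairs with a
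spectral parameter, which take values in infinite-dimensional algebras.

\section{Outlook}

If the size of the matrices is left free, the existence of an $r$-tensor
expresses exactly the involutivity of the invariants. The Yang-Baxter equation
carries additional geometric information. Our construction does not by itself
integrate the equations of motion, and its matrices are large, with most
eigenvalues equal to zero. For fixed rank $k$ their size grows like $d^{k-1}$,
whereas the count in Section~\ref{sec:lax} only requires growth like
$d^{(k-1)/2}$. It would be interesting to close this gap. We have also not
addressed the existence of an $r$-tensor for a prescribed Lax tensor, such as
the $3\times3$ Toda matrices of \cite{rg}. Finally, one would like to know
whether the Yang-Baxter equation can be achieved for every commuting family once
loop algebras are admitted.

\end{document}
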